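\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\title{Neumann-to-Dirichlet maps of scalar conductivities: $H$-convergence in the natural norm and nonexistence of minimizers in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the $H$-convergent sequences of conductivity tensors whose Neumann-to-Dirichlet maps converge in the natural operator norm. We show that, in this norm, the map of any symmetric tensor is a limit of maps of scalar conductivities. Our main result is that such a limit is typically not attained. In any dimension, no bounded measurable scalar conductivity has the map of a constant anisotropic tensor. In dimension three and higher, the same holds for any Lipschitz tensor which is anisotropic along the boundary at a single point. Thus, for the data of a generic Lipschitz tensor, the least squares problem over scalar conductivities has infimum zero and no minimizer.
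\end{abstract}

\section{Introduction}

Let a conductor fill a bounded Lipschitz domain $\Omega\subset\R^N$, $N\geq2$, and let $A$ be its conductivity tensor, bounded, measurable and uniformly elliptic. A current density $g$ with zero mean generates the potential $v$ determined by
\[
\dv(A\nabla v)=0\ \text{ in }\Omega,\qquad A\nabla v\cdot\nu=g\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}v=0.
\]
The Neumann-to-Dirichlet map $ND(A)$ sends $g$ to the trace of $v$. Its norm from $H^{-1/2}$ to $H^{1/2}$ is called the natural norm.

Calder\'on \cite{Cal} asked whether this map determines a scalar conductivity. For $N\geq3$ the answer is positive for smooth conductivities, \cite{SU}, and for Lipschitz ones, \cite{CR}. In simply connected planar domains it is positive with no regularity, \cite{AP}, and symmetric tensors are determined up to a change of variables, \cite{APL}. For bounded measurable scalar conductivities in dimension $3$, a counterexample was recently given in \cite{OAI}.

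Given a measured map $\hat\Lambda$ and an admissible class $\M$, a standard way of reconstructing the conductivity is to solve
\begin{equation}\label{min}
\min_{A\in\M}\|ND(A)-\hat\Lambda\|.
\end{equation}
Rondi \cite{R1} proved that, under $H$-convergence, $ND$ is continuous in the $L^2$-$L^2$ norm and the natural norm in \eqref{min} is lower semicontinuous. Hence \eqref{min} is solvable in classes of anisotropic tensors. Continuity in the natural norm fails in general. It holds if the tensors are fixed near the boundary, \cite{AC,FKR}, and more generally, by Faraco, Kurylev and Ruiz \cite{FKR}, if
\begin{equation}\label{fkr}
\lim_{s\to0}s^{-1}\limsup_n\|A_n-A\|_{L^\infty(\{\operatorname{dist}(\cdot,\partial\Omega)<s\})}=0.
\end{equation}

Scalar conductivities are not closed under $H$-convergence. Using an example of Alessandrini, it is shown in \cite{R1} that on the disc \eqref{min} may have no scalar solution, for the $L^2$-$L^2$ norm. A planar example for the natural norm is in \cite[Section~2.2]{R2}. Both rest on the uniqueness theorem of \cite{APL}. For $N\geq3$ there is no such theorem, and we know of no earlier symmetric tensor whose map has been shown to differ from those of all bounded measurable scalar conductivities. Indeed, it is proved in \cite{OAI} that in dimension $3$, under local smoothness and rank conditions, the responses of a tensor to two given inputs are reproduced \emph{exactly} by a scalar conductivity. One might expect the same for the whole map.

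We first sharpen the continuity theorem of \cite{R1}, see Theorem~\ref{cont}. Under $H$-convergence alone, the maps converge in the norm from $L^2$ to $H^{1/2}$. For the natural norm we give a necessary and sufficient condition, and we show that the factor $s^{-1}$ in \eqref{fkr} can be dropped. As a consequence, Theorem~\ref{relax}, the map of every symmetric tensor is a limit in the natural norm of maps of scalar conductivities.

Our main results, Theorems~\ref{const} and~\ref{bdry}, show that approximation cannot be improved to equality. In any dimension, the map of a constant anisotropic tensor is not the map of a scalar conductivity. For $N\geq3$, a Lipschitz tensor having the map of a scalar conductivity $\sigma$ must be isotropic along the boundary. For smooth tensors and smooth $\sigma$ the latter is classical boundary determination, \cite{LU}. Here $\sigma$ is only measurable and has arbitrary contrast, so by Theorem~\ref{relax} no argument that is stable in the natural norm can work. Nonexistence for \eqref{min} follows, for an open and dense set of Lipschitz tensors, see Theorem~\ref{nonex}.

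The proof counts the independent solutions that cross the body with attenuation at most $e^{-\tau}$. This number is determined by the boundary map. A fine scalar mixture may imitate an anisotropic medium for any fixed $\tau$, but as $\tau\to\infty$ Weyl's law reveals that it is isotropic.

Several known ideas enter. Our upper bound for the count adapts the Gram determinant argument used by Li and Wang \cite{LW} for solutions of polynomial growth, and we combine it with the Weyl law of Birman and Solomyak \cite{BS}. The lower bound uses the frequency function, \cite{AN,GL}. At the boundary we slice along an angular variable, one of the limiting Carleman weights of \cite{DKSU}. Related counts, up to multiplicative constants, are in \cite{SJ}. For our purpose the exact constant is essential.

We do not characterize all tensors having the map of a scalar conductivity. For $N\geq3$, our results do not decide the case of tensors which are scalar near $\partial\Omega$, nor whether $ND(\sigma I)=ND(I)$ forces $\sigma=1$.

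Section~\ref{prel} collects notation and known facts. The results are stated in Section~\ref{var}. Those on continuity are proved in Section~\ref{Hsec} and the main ones in Section~\ref{obs}. The Appendix contains an auxiliary lemma.

\section{Preliminaries}\label{prel}

For $0<\alpha\leq\beta$, let $\M(\alpha,\beta)$ be the set of measurable real matrix fields such that, almost everywhere,
\[
A\xi\cdot\xi\geq\alpha|\xi|^2,\qquad A^{-1}\xi\cdot\xi\geq\beta^{-1}|\xi|^2\qquad\text{for any }\xi\in\R^N.
\]
The subsets of symmetric fields and of fields $\sigma I$ are $\M_{sym}(\alpha,\beta)$ and $\M_{scal}(\alpha,\beta)$. A tensor, a symmetric tensor or a scalar conductivity is an element of the corresponding class for some $\alpha,\beta$. An $A$-solution is an $H^1$ weak solution of $\dv(A\nabla u)=0$. The letter $K$ denotes constants that may change from line to line.

\subsubsection{The forward operators}

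The Dirichlet-to-Neumann map is defined by
\[
\langle DN(A)f,g\rangle=\int_\Omega A\nabla u\cdot\nabla G,
\]
where $u$ is the $A$-solution with trace $f$ and $G\in H^1(\Omega)$ has trace $g$. A star denotes zero mean on $\partial\Omega$. The map $DN(A)$ is an isomorphism of $H^{1/2}_*$ onto $H^{-1/2}_*$ with inverse $ND(A)$, and both are uniformly bounded on $\M(\alpha,\beta)$. We write $\|\cdot\|_{nat}$ for the operator norms between these spaces. Since
\begin{equation}\label{res}
ND(B)-ND(A)=ND(B)\big(DN(A)-DN(B)\big)ND(A),
\end{equation}
and likewise with the two maps exchanged, strong convergence, norm convergence and equality may be checked on either map.

The push-forward of $A$ by a bi-Lipschitz map $\Phi$ is
\[
\Phi_*A=\big(D\Phi\,A\,D\Phi^T/|\det D\Phi|\big)\circ\Phi^{-1}.
\]
This change of variables preserves the form $\int A\nabla u\cdot\nabla v$. For symmetric $A$ and a function $t$, it also preserves the measure
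\begin{equation}\label{rho}
\rho_A\,dx,\qquad\text{where }\rho_A=\frac{(A\nabla t\cdot\nabla t)^{N/2}}{\sqrt{\det A}}.
\end{equation}
Notice that $\rho_A$ is unchanged if $A$ is multiplied by a positive function.

\subsubsection{$H$-convergence}

We use the following facts, see \cite{MT,Tar}. The class $\M(\alpha,\beta)$ is compact and metrizable for $H$-convergence. This convergence is local, and it commutes with transposition, translations and dilations. If $A_n$ $H$-converges to $A$ and $A_n$-solutions $u_n$ converge weakly in $H^1$ to $u$, then $A_n\nabla u_n\rightharpoonup A\nabla u$ in $L^2$.

Let $\mathcal G(\alpha,\beta)$ be the $H$-closure of $\M_{scal}(\alpha,\beta)$. By \cite{MS}, or \cite[Proposition~2.2]{R1}, there is $\alpha_1\in(0,1)$, depending on $N,\alpha,\beta$ only, such that
\begin{equation}\label{dense}
\M_{sym}(\alpha,\beta)\subset\mathcal G(\alpha_1,1/\alpha_1).
\end{equation}

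Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We fix a locally finite Whitney covering of $\Omega$ by balls $U_i$ with centre $x_i$, radius $\delta(x_i)/2$ and bounded overlap. We also fix a partition of unity $\{\eta_i\}$, with $\eta_i\geq0$ supported in the concentric ball of half the radius and $|\nabla\eta_i|\leq K/\delta(x_i)$. Let $A^i(y)=A(x_i+\delta(x_i)y/2)$, a tensor on the unit ball $B_1$. If $d$ is a metric for $H$-convergence on $B_1$, we set
\[
d_\Omega(A,B)=\sup_i d(A^i,B^i).
\]
Plain $H$-convergence gives $d(A_n^i,A^i)\to0$ for each $i$. Convergence in $d_\Omega$ asks this to be uniform in $i$.

\section{Variational methods of reconstruction}\label{var}

We begin with continuity. For $0<s\leq\infty$ let
\[
\mathcal T_s(A,B)=\sup\ r^{-N}\big|\langle(DN(A)-DN(B))f,g\rangle\big|,
\]
where the supremum is over $0<r<s$, $x\in\partial\Omega$ and $1$-Lipschitz functions $f,g$ on $\R^N$ supported in $B_r(x)$. Thus $\mathcal T_s$ tests the maps on single bumps, as in the weak boundedness property of singular integral theory.

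\begin{teo}\label{cont}
Let $A_n\in\M(\alpha,\beta)$ $H$-converge to $A$.
\begin{enumerate}
\item[(i)] For any $g\in H^{-1/2}_*$, $ND(A_n)g\to ND(A)g$ strongly in $H^{1/2}_*$. In particular $ND(A_n)\to ND(A)$ in the norm of $\mathcal L(L^2_*,H^{1/2}_*)$.
\item[(ii)] We have $\|ND(A_n)-ND(A)\|_{nat}\to0$ if and only if
\[
\lim_{s\to0}\limsup_n\mathcal T_s(A_n,A)=0.
\]
\item[(iii)] Convergence in the natural norm holds if $d_\Omega(A_n,A)\to0$. It also holds if
\[
\lim_{s\to0}\limsup_n\sup_{\delta(x_i)<s}\frac1{|U_i|}\int_{U_i}\|A_n-A\|=0.
\]
\end{enumerate}
\end{teo}

This identifies the relaxation of the scalar problem in the natural norm.

\begin{teo}\label{relax}
The closure of $ND(\M_{scal}(\alpha,\beta))$ in the natural norm is $ND(\mathcal G(\alpha,\beta))$. For any $\hat\Lambda\in\mathcal L(H^{-1/2}_*,H^{1/2}_*)$,
\[
\inf_{A\in\M_{scal}(\alpha,\beta)}\|ND(A)-\hat\Lambda\|_{nat}=\min_{A\in\mathcal G(\alpha,\beta)}\|ND(A)-\hat\Lambda\|_{nat}.
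\]
\end{teo}

We turn to the question whether the infimum is attained.

\begin{teo}\label{const}
Let $N\geq2$. Let $A$ and $B$ be symmetric tensors with $ND(A)=ND(B)$, and let $A$ be constant. Then, for any $\xi\in\R^N$,
\begin{equation}\label{cap}
\int_\Omega\frac{(B\xi\cdot\xi)^{N/2}}{\sqrt{\det B}}\,dx\ \geq\ |\Omega|\,\frac{(A\xi\cdot\xi)^{N/2}}{\sqrt{\det A}}.
\end{equation}
In particular, if $B$ is a scalar conductivity then $A$ is a multiple of $I$.
\end{teo}

We call $x_0\in\partial\Omega$ \emph{regular} if a Lipschitz function whose graph describes $\partial\Omega$ near $x_0$ is differentiable at the corresponding point. Almost every boundary point is regular. We say that $A$ is \emph{tangentially isotropic} at such a point if $A(x_0)^{-1}\xi\cdot\xi$ is a constant multiple of $|\xi|^2$ on the tangent plane.

\begin{teo}\label{bdry}
Let $N\geq3$, let $x_0\in\partial\Omega$ be regular, and let $A$ be a symmetric tensor which is Lipschitz near $x_0$. Assume that for some scalar conductivity $\sigma I$
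\[
\langle DN(A)f,g\rangle=\langle DN(\sigma I)f,g\rangle
\]
for all $f,g\in H^{1/2}(\partial\Omega)$ supported in a neighbourhood of $x_0$. Then $A$ is tangentially isotropic at $x_0$.
\end{teo}

No further condition on the matrix $A(x_0)$ can hold. In fact, on a smooth domain any tangentially isotropic positive definite matrix is the value at $x_0$ of $\Phi_*(cI)$, for some $c>0$ and some diffeomorphism $\Phi$ fixing the boundary.

\begin{teo}\label{nonex}
Let $\hat A\in\M_{sym}(\alpha,\beta)$ and $\hat\Lambda=ND(\hat A)$. Assume either that
\begin{enumerate}
\item[(a)] $N\geq2$ and $\hat A$ is constant and not a multiple of $I$, or that
\item[(b)] $N\geq3$, and $\hat A$ is Lipschitz near a regular boundary point at which it is not tangentially isotropic.
\end{enumerate}
Let $\M$ be any set of scalar conductivities containing $\M_{scal}(\alpha_1,1/\alpha_1)$. Then, for the natural norm and for any weaker norm, \eqref{min} has infimum zero and no solution.

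For $N\geq3$, the tensors satisfying {\rm(b)} contain an open and dense subset of the Lipschitz symmetric tensors, with the Lipschitz norm.
\end{teo}

\begin{proof}
The infimum is zero by \eqref{dense} and Theorem~\ref{relax}. A solution would be a scalar conductivity with the same map as $\hat A$, against Theorem~\ref{const} or Theorem~\ref{bdry}. Finally, fix a regular point. Since $N-1\geq2$, failure of tangential isotropy at that point is an open condition, and it can be obtained by adding an arbitrarily small constant matrix.
\end{proof}

\section{Continuity with respect to $H$-convergence}\label{Hsec}

For $A,B\in\M(\alpha,\beta)$ let $\varepsilon_i(A,B)$ be the least constant such that
\[
\Big|\int_{U_i}\eta_i(B-A)\nabla u\cdot\nabla v\Big|\leq\varepsilon_i(A,B)\,\|\nabla u\|_{L^2(U_i)}\|\nabla v\|_{L^2(U_i)}
\]
for any $A$-solution $u$ and any $B^T$-solution $v$ in $U_i$. Clearly $\varepsilon_i\leq2\beta$.

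\begin{lem}\label{loc}
There are $K,\gamma>0$ and a function $\omega$ with $\omega(0)=\omega(0^+)=0$, all independent of $i,A,B$, such that
\[
\varepsilon_i(A,B)\leq\omega(d(A^i,B^i)),\qquad \varepsilon_i(A,B)\leq K\|A^i-B^i\|_{L^1(B_1)}^\gamma.
\]
\end{lem}

\begin{proof}
We rescale $U_i$ to $B_1$. The second bound follows from H\"older's inequality and the interior estimate $\|\nabla u\|_{L^p(B_{1/2})}\leq K\|\nabla u\|_{L^2(B_1)}$, valid for some $p>2$, \cite{Mey}.

If the first bound fails, there are tensors with $d(A_n,B_n)\to0$, uniformly Lipschitz cutoffs $\eta_n$ supported in $\overline{B}_{1/2}$, and solutions $u_n,v_n$ with zero mean and gradients of norm one, for which the integral stays away from zero. Along a subsequence $A_n$ and $B_n$ $H$-converge to the same $C$, $\eta_n\to\eta$ uniformly, and $u_n\to u$, $v_n\to v$ weakly in $H^1$ and strongly in $L^2$. We may replace $\eta_n$ by $\eta$. Then
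\[
\int\eta A_n\nabla u_n\cdot\nabla v_n=-\int v_nA_n\nabla u_n\cdot\nabla\eta\to-\int v\,C\nabla u\cdot\nabla\eta=\int\eta\,C\nabla u\cdot\nabla v.
\]
In the same way $\int\eta\,\nabla u_n\cdot B_n^T\nabla v_n$ tends to $\int\eta\,\nabla u\cdot C^T\nabla v$. The two limits coincide, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
Let $u$ be the $A$-solution with trace $f$ and $v$ the $B^T$-solution with trace $g$. Then
\[
\langle(DN(B)-DN(A))f,g\rangle=\int_\Omega(B-A)\nabla u\cdot\nabla v.
\]
Inserting the partition of unity and using the bounded overlap, we get
\begin{equation}\label{sum}
\|(DN(B)-DN(A))f\|_{H^{-1/2}}^2\leq K\sum_i\varepsilon_i(A,B)^2\|\nabla u\|^2_{L^2(U_i)}.
\end{equation}
Take $B=A_n$. By Lemma~\ref{loc} each $\varepsilon_i$ tends to zero, so the sum tends to zero by dominated convergence. This proves (i), by \eqref{res} and the compactness of the immersion of $L^2_*$ in $H^{-1/2}_*$. Under either assumption of (iii) we have $\sup_i\varepsilon_i\to0$, since only finitely many $i$ satisfy $\delta(x_i)\geq s$. Hence (iii) also follows from \eqref{sum}.

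We prove (ii). The condition is necessary because the test functions satisfy $\|\nabla f\|_{L^2}\leq Kr^{N/2}$. Conversely, traces of $1$-Lipschitz functions form, modulo constants, a compact subset of $H^{1/2}$. So the condition and (i) give $\mathcal T_\infty(A_n,A)\to0$. It is then enough to show that for some $\gamma>0$, any integer $m$ and any large $R$,
\begin{equation}\label{T1}
\|DN(A)-DN(B)\|_{nat}\leq K2^{-\gamma m}+K_mR^{-\gamma}+K_{m,R}\,\mathcal T_\infty(A,B),
\end{equation}
uniformly for $A,B\in\M(\alpha,\beta)$.

We use the atomic decomposition of $H^{1/2}$, \cite{FJ}, in boundary charts. Any $f$ of norm one is the sum in $H^{1/2}$ of the traces of $F_j=\sum_kc_{jk}\phi_{jk}$, $j\geq0$, with $\sum_{j,k}c_{jk}^2\leq K$. Here $\phi_{jk}$ has Lipschitz constant at most $2^{jN/2}$ and support in $B_{K2^{-j}}(x_{jk})$, and $\{x_{jk}\}_k$ is a $2^{-j}$-separated subset of $\partial\Omega$. Write likewise $g=\sum_lG_l$, with $G_l=\sum_kd_{lk}\psi_{lk}$. We denote by $|c_j|$ and $|d_l|$ the $\ell^2$ norms in $k$.

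Let $u$ be the $A$-solution with trace $F_j$. Test its equation with $\max(\delta,s)^{-2\gamma}(u-F_j)$, use Hardy's inequality and let $s\to0$. For small $\gamma$ this gives
\[
\|\delta^{-\gamma}\nabla u\|_{L^2}\leq K\|\delta^{-\gamma}\nabla F_j\|_{L^2}\leq K2^{\gamma j}|c_j|.
\]
Since $\|\delta^\gamma\nabla G_l\|_{L^2}\leq K2^{-\gamma l}|d_l|$, we obtain
\[
|\langle DN(A)F_j,G_l\rangle|\leq K2^{-\gamma|j-l|}|c_j||d_l|
\]
for $l\geq j$, and by transposition for $l<j$. The same holds for $B$. Thus the pairs with $|j-l|>m$ contribute the first term of \eqref{T1}.

Now let $|j-l|\leq m$ and fix $k$. Consider the sum of $|\langle DN(A)\phi_{jk},\psi_{lk'}\rangle|$ over those $k'$ with $|x_{jk}-x_{lk'}|>R2^{-j}$. It equals $\int_\Omega\nabla\phi_{jk}\cdot A^T\nabla v$, where $v$ is the $A^T$-solution whose trace is the sum of the corresponding $\pm\psi_{lk'}$, with suitable signs. This trace is bounded by $K_m2^{j(N/2-1)}$, and for large $R$ it vanishes in the ball of radius $R2^{-j-1}$ about $x_{jk}$. By the maximum principle and the boundary H\"older estimate \cite[Theorem~8.27]{GT}, reducing $\gamma$ if necessary,
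\[
|v|\leq K_mR^{-\gamma}2^{j(N/2-1)}\quad\text{in }\Omega\cap B_{2K2^{-j}}(x_{jk}).
\]
By Caccioppoli's inequality the sum is at most $K_mR^{-\gamma}$. The sums over $k$ with $k'$ fixed, and those for $B$, are estimated in the same way. Schur's test gives the second term of \eqref{T1}.

In the remaining part of the matrix $\langle(DN(A)-DN(B))\phi_{jk},\psi_{lk'}\rangle$, each row and column has at most $K_{m,R}$ entries, each bounded by $K_{m,R}\mathcal T_\infty(A,B)$. This gives the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relax}]
Let $\sigma_nI\in\M_{scal}(\alpha,\beta)$ $H$-converge to $A$, and let $\varepsilon>0$. Decompose $\Omega$ into Whitney cubes $Q_j$ and put $\sigma=\sigma_{n_j}$ on $Q_j$, with $n_j$ to be chosen. Each $U_i$ meets finitely many cubes. By locality and compactness there is $m_i$ such that $d(\sigma^iI,A^i)\leq\varepsilon$ whenever $n_j\geq m_i$ for all these cubes. Each cube meets finitely many $U_i$, so all these requirements can be met at once, and then $d_\Omega(\sigma I,A)\leq\varepsilon$. By \eqref{sum} and Lemma~\ref{loc}, $ND(A)$ lies in the stated closure.

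The opposite inclusion and the existence of the minimum follow from the compactness of $\mathcal G(\alpha,\beta)$ and Theorem~\ref{cont}(i).
\end{proof}

\section{Tensors whose boundary maps are not scalar}\label{obs}

\subsubsection{Counting solutions in a cylinder}

Let $\Sigma\subset\R^{N-1}$ be an open box, $0<T<T_1$, and $Z=(0,T_1)\times\Sigma$, with points $(t,w)$. Let $e_0$ be the unit vector of the $t$ axis. We call $V$ the space of $H^1(Z)$ functions vanishing on $(0,T_1)\times\partial\Sigma$, and $V_0$ the subspace of those vanishing also at $t=0$. For a symmetric tensor $C$ in $Z$, let
\[
\mathcal S(C)=\Big\{u\in V:\ \int_ZC\nabla u\cdot\nabla\psi=0\text{ for any }\psi\in V_0\Big\},
\]
and let $E_t(u)$ be the integral of $C\nabla u\cdot\nabla u$ over $(t,T_1)\times\Sigma$. We define $\mathcal N_C(\tau)$ as the largest dimension of a subspace of $\mathcal S(C)$ on which
\begin{equation}\label{trans}
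E_T(u)\geq e^{-2T\tau}E_0(u).
\end{equation}

Write $a=Ce_0\cdot e_0$ and $J=C\nabla u\cdot e_0$, and let $b$ be the Schur complement of $a$ in $C$. Then
\[
C\nabla u\cdot\nabla u=J^2/a+b\nabla_wu\cdot\nabla_wu,\qquad \rho_C=a^{(N-1)/2}(\det b)^{-1/2},
\]
with $\rho_C$ as in \eqref{rho}. Testing the equation with $\eta(t)u$ shows that, for $u\in\mathcal S(C)$ and almost every $t$,
\begin{equation}\label{flux}
E_t(u)=-\int_\Sigma uJ\,dw.
\end{equation}

Let $\mu_1(t)^2\leq\mu_2(t)^2\leq\dots$ be the Dirichlet eigenvalues of $-\dv_w(b\nabla_w\phi)=\mu^2a\phi$ on the slice $\{t\}\times\Sigma$, and let $\mathcal W_t(s)=\#\{j:\mu_j(t)\leq s\}$. Weyl's law holds for bounded, measurable, uniformly positive $a$ and $b$, \cite{BS}, see also \cite{BNR}. Namely, with $c_N$ the volume of the unit ball of $\R^{N-1}$ divided by $(2\pi)^{N-1}$,
\begin{equation}\label{weyl}
\lim_{s\to\infty}s^{1-N}\mathcal W_t(s)=c_N\int_\Sigma\rho_C(t,w)\,dw\qquad\text{for almost every }t.
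\end{equation}
By ellipticity, $\mathcal W_t(s)\leq Ks^{N-1}$ uniformly in $t$.

The upper bound requires no regularity.

\begin{prop}\label{upper}
For any symmetric tensor $C$ in $Z$,
\[
\liminf_{\tau\to\infty}\tau^{1-N}\mathcal N_C(\tau)\leq\frac{c_N}T\int_{(0,T)\times\Sigma}\rho_C.
\]
\end{prop}

\begin{proof}
By Caccioppoli's inequality and Rellich's theorem, the form $E_T$ is compact on the Hilbert space $(\mathcal S(C),E_0)$. Write its positive eigenvalues as $e^{-2Tk_j}$, with $0\leq k_1\leq k_2\leq\dots$. Then $\mathcal N_C(\tau)=\#\{j:k_j\leq\tau\}$.

Let $\mathcal U$ be the span of the first $m$ eigenfunctions, and let $G(t)$ be the matrix of $E_t$ in a fixed basis of $\mathcal U$. On $[0,T]$ it is positive definite and absolutely continuous. Fix a $t$ outside a null set. Choose a basis $u_1,\dots,u_m$ which is orthonormal for $E_t$ and orthogonal for $\int_\Sigma au^2$ on the slice. Then
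\[
-(\log\det G)'(t)=\sum_{i=1}^m\int_\Sigma C\nabla u_i\cdot\nabla u_i\,dw.
\]
Let $h_i^2=\int_\Sigma au_i^2$. By \eqref{flux}, $1\leq h_i^2\int_\Sigma J_i^2/a$. So the functions $v_i=u_i(t,\cdot)/h_i$ are well defined and orthonormal in $L^2(\Sigma,a\,dw)$. Let $\mathcal L$ be the self-adjoint operator on this space with eigenvalues $\mu_j(t)^2$. We have
\[
\int_\Sigma C\nabla u_i\cdot\nabla u_i\geq h_i^{-2}+h_i^2\|\mathcal L^{1/2}v_i\|^2\geq2\|\mathcal L^{1/2}v_i\|\geq2(\mathcal L^{1/2}v_i,v_i).
\]
By the variational principle for sums of eigenvalues, $-(\log\det G)'\geq2\sum_{j\leq m}\mu_j(t)$. Integration over $(0,T)$ gives
\[
T\sum_{j\leq m}k_j\geq\int_0^T\sum_{j\leq m}\mu_j(t)\,dt.
\]
With $m=\mathcal N_C(\tau)$ we conclude that
\[
T\int_0^\tau\mathcal N_C(s)\,ds=T\sum_{j\leq m}(\tau-k_j)\leq\int_0^T\sum_j(\tau-\mu_j(t))_+\,dt=\int_0^T\!\!\int_0^\tau\mathcal W_t(s)\,ds\,dt.
\]
Divide by $\tau^N$ and apply \eqref{weyl} and dominated convergence.
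\end{proof}

The bound is almost attained by small Lipschitz perturbations of a product.

\begin{prop}\label{lower}
Let $C_0=\diag(a_0(w),b_0(w))$ be a symmetric tensor, smooth on $\overline\Sigma$ and independent of $t$. For any $\varepsilon>0$ there is $\kappa>0$ with the following property. If $C$ is symmetric, $C-C_0$ has compact support in $Z$ and $\|C-C_0\|_{W^{1,\infty}}\leq\kappa$, then
\[
\liminf_{\tau\to\infty}\tau^{1-N}\mathcal N_C(\tau)\geq(1-\varepsilon)\,c_N\int_\Sigma\rho_{C_0}.
\]
\end{prop}

\begin{proof}
Here $K$ depends on $C_0$, $Z$ and $T$ only. Let $u\in\mathcal S(C)$ and set
\[
E(t)=E_t(u),\qquad H(t)=\int_\Sigma au^2,\qquad P(t)=-E'(t)-2\int_\Sigma J^2/a.
\]
The field $X=Ce_0/a$ satisfies $X\cdot e_0=1$, $X\cdot\nabla u=J/a$ and $\|X-e_0\|_{W^{1,\infty}}\leq K\kappa$. It equals $e_0$ near $\partial Z$. We have $H'=\int_\Sigma\dv(u^2Ce_0)$, so by \eqref{flux}
\begin{equation}\label{Hp}
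|H'+2E|\leq K\kappa H.
\end{equation}

Let $Y=\eta(t)X$, with $\eta\in C_c^\infty(0,T_1)$. For small $s$, the map $x\mapsto x+sY(x)$ is a bi-Lipschitz bijection of $Z$. It preserves the lateral boundary and is the identity near the ends. Since $u$ minimizes the energy in $u+V_0$, differentiation at $s=0$ gives
\[
\int_Z(\dv Y)\,C\nabla u\cdot\nabla u+(Y\cdot\nabla C)\nabla u\cdot\nabla u-2C\nabla u\cdot DY^T\nabla u=0.
\]
The terms containing $\eta'$ add up to $\int\eta'P\,dt$. The others are bounded by $K\kappa|\eta|\,C\nabla u\cdot\nabla u$, because $\partial_tC_0=0$. Hence $P$ is absolutely continuous and $|P'|\leq K\kappa|E'|$.

Let $\phi_j$ and $\mu_j^2$ be the normalized eigenfunctions and the eigenvalues of $C_0$ on a slice. Near $t=T_1$ we have $u=\sum c_j\cosh(\mu_j(T_1-t))\phi_j$, so that $P=\sum c_j^2\mu_j^2\geq0$ there. Therefore $P\geq-K\kappa E$ on $(0,T_1)$. Wherever $H>0$, this and \eqref{flux} give
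\[
-E'\geq2E^2/H-K\kappa E.
\]
Together with \eqref{Hp} we get $(E/H)'\leq K\kappa E/H$. Suppose $H(0)>0$. Using \eqref{Hp} again, $H$ never vanishes and
\[
H(T)\geq K^{-1}H(0)\exp\big(-2T(1+K\kappa)E(0)/H(0)\big).
\]

Consider now the solutions with initial values $u(0,\cdot)=\sum_{\mu_j\leq s}f_j\phi_j$. Comparison with $\sum f_je^{-\mu_jt}\phi_j$ gives $E(0)\leq(1+K\kappa)sH(0)$. The trace and Poincar\'e inequalities give $H(T)\leq KE(T)$. Hence
\[
E(T)\geq(Ks)^{-1}e^{-2T(1+K\kappa)s}E(0).
\]
For large $s$ it follows that $\mathcal N_C((1+2K\kappa)s)\geq\#\{j:\mu_j\leq s\}$, and we conclude by \eqref{weyl}.
\end{proof}

\subsubsection{Constant tensors}

\begin{proof}[Proof of Theorem~\ref{const}]
By the invariance of \eqref{rho}, we may assume that $A=I$ and $\xi=e_0$. After a translation, choose $Z$ with $\overline\Omega\subset(0,T)\times\Sigma$, and extend $B$ by $I$ outside $\Omega$.

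Given $u\in\mathcal S(I)$, replace it in $\Omega$ by the $B$-solution with the same trace. Since $DN(B)=DN(I)$, the new function belongs to $\mathcal S(B)$ and has the same values of $E_0$ and $E_T$. Thus $\mathcal N_B\geq\mathcal N_I$. Propositions~\ref{upper} and~\ref{lower} give
\[
T|\Sigma|\leq\int_{(0,T)\times\Sigma}\rho_B=T|\Sigma|-|\Omega|+\int_\Omega\rho_B,
\]
which is \eqref{cap}.

Return to the original coordinates and let $B$ be scalar. Then \eqref{cap} says that the largest eigenvalue $\lambda$ of $A$ satisfies $\lambda^N\leq\det A$. So all the eigenvalues are equal.
\end{proof}

\subsubsection{Lipschitz tensors}

The cylinder will now be a wedge around an edge lying just outside $\Omega$. Its two ends are outside $\Omega$, but its lateral boundary cuts through $\Omega$, where the data give no information. We show that few solutions are lost at this cut.

\begin{proof}[Proof of Theorem~\ref{bdry}]
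Assume that $A$ is not tangentially isotropic at $x_0$.

\medskip\noindent\emph{Step 1: coordinates.}
Write $x=(y_1,y_2,z)$ with $z\in\R^{N-2}$, and let $e$ be the unit vector of the $y_2$ axis. We make an affine change of variables and multiply both conductivities by the same constant. In this way we may assume that $x_0=0$, that $A(0)=I$, and that the tangent plane is $\{y_2=0\}$, with $e$ pointing into $\Omega$. The scalar conductivity becomes $\sigma M$, with $M$ a constant positive definite matrix.

After a rotation, the form of $M^{-1}$ on the tangent plane is $\diag(m_1,\dots,m_{N-1})$ in the variables $(y_1,z)$, with $m_1\geq\dots\geq m_{N-1}$. Our assumption means that $m_1>m_{N-1}$.

Take the vector in $\{y_2>0\}$ which is $M^{-1}$-orthogonal to the tangent plane and has squared $M^{-1}$-length $m_1$. Let $S$ be the linear map that sends it to $e$ and fixes the tangent plane pointwise. Then
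\begin{equation}\label{SMS}
SMS^T=m_1^{-1}\diag\Big(1,1,\frac{m_1}{m_2},\dots,\frac{m_1}{m_{N-1}}\Big).
\end{equation}
We set $\vartheta=\prod_{j\geq2}(m_j/m_1)^{1/2}$, so that $\vartheta<1$. In the rest of the proof, $K$ depends only on $N$, $M$ and the bounds of $\sigma$.

\medskip\noindent\emph{Step 2: the wedge.}
Write $(y_1,y_2)=r(\cos\theta,\sin\theta)$. For $L\geq10$ let
\[
W=\{-\pi/4<\theta<5\pi/4,\ 1<r<L,\ |z|_\infty<L\}.
\]
We identify $W$ with a cylinder $Z$ by $t=\theta+\pi/4$ and $w=(r,z)$, and we take $T=11\pi/8$. Let $W_T=W\cap\{t<T\}$. The tensor $I$ becomes $C_0=\diag(r^{-1},rI_{N-1})$, and the measure \eqref{rho} for $I$ is $r^{-N}dx$.

Let $F=\partial W\cap\{y_2\geq3/2\}$. At any point of $F$, either $r=L$ or $|z|_\infty=L$. On $\{r>0\}$ define
\[
\lambda(x)=100\operatorname{dist}(x,F)/r.
\]
On $\{\lambda\leq6\}$ we have $-\pi/16<\theta<17\pi/16$ and $1<r<2L$. Moreover, at each point of this set either $r\geq L/2$ and $|z|_\infty\leq2L$, or $\big||z|_\infty-L\big|\leq r$. Therefore
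\[
\int_{\{\lambda\leq6\}}r^{-N}dx\leq K+KL^{N-3}\int_1^{2L}r^{2-N}dr\leq KL^{N-3}\log L.
\]

We have $|\nabla\lambda|\leq(100+\lambda)/r$. So we may cover $\{\lambda\leq5\}$ by nonoverlapping Whitney cubes $Q$ of $\{r>0\}$, each meeting this set and of side comparable to $r$, such that $\lambda$ oscillates by less than $1$ on each double cube $2Q$. The integral of $r^{-N}$ over each cube is at least $1/K$. Hence their number $n_L$ satisfies
\begin{equation}\label{nL}
n_L\leq KL^{N-3}\log L.
\end{equation}
We also fix Lipschitz functions $\chi_1,\chi_2$ of $\lambda$, with values in $[0,1]$, such that
\[
\chi_1=0\text{ if }\lambda\leq4,\quad\chi_1=1\text{ if }\lambda\geq5,\qquad\chi_2=0\text{ if }\lambda\leq1,\quad\chi_2=1\text{ if }\lambda\geq2.
\]

\medskip\noindent\emph{Step 3: two tensors in the wedge.}
Fix $0<\varepsilon<1/2$. For $h>0$, let $\Omega_h$, $A_h$, $\sigma_h$ be the pull-backs of $\Omega$, $A$, $\sigma$ under $x\mapsto h(x-2e)$. Let $q=(2+\varepsilon)e$ and
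\[
\Psi(x)=x\ \text{ if }y_2\leq2+\varepsilon,\qquad\Psi(x)=q+S(x-q)\ \text{ otherwise}.
\]
This map is bi-Lipschitz, with constants independent of $\varepsilon$. Set $\tilde\Omega=\Psi(\Omega_h)$ and $B=\Psi_*(\sigma_hM)$.

Since $x_0$ is regular, in any fixed ball we have, for small $h$,
\[
\{y_2\geq2+\varepsilon/2\}\subset\Omega_h\subset\{y_2>2-\varepsilon/2\}.
\]
Apply this in a ball containing $\overline W$ and $\Psi^{-1}(\overline W)$. In that ball $\Psi$ is the identity near $\partial\Omega_h$, and $\tilde\Omega$ and $\Omega_h$ coincide near $\overline W$. Put $D=W\cap\Omega_h=W\cap\tilde\Omega$.

Any function of $V$, restricted to $D$ and extended by zero, may be regarded as an element of $H^1(\Omega_h)$ or of $H^1(\tilde\Omega)$. For $f\in V$, let $f_A$ be the $A_h$-solution in $\Omega_h$ and $f_B$ the $B$-solution in $\tilde\Omega$ with the same trace as $f$. For small $h$, the hypothesis of the theorem gives
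\begin{equation}\label{data}
\int_DA_h\nabla f_A\cdot\nabla\psi=\int_DB\nabla f_B\cdot\nabla\psi\qquad\text{for any }f,\psi\in V.
\end{equation}

Extend $A$ as a symmetric Lipschitz field to a full neighbourhood of $0$. The compact set $\overline W\cap\{y_2\geq3/2\}\cap\{\lambda\geq4\}$ is contained in $W$. Choose $\chi_0\in C_c^\infty(W)$, independent of $h$ and equal to $1$ on this set, and define in $W$
\[
A'=I+\chi_0(A_h-I),\qquad B'=B\ \text{ in }D,\qquad B'=A'\ \text{ in }W\setminus D.
\]
Then $A'=A_h$ in $D\cap\{\lambda\geq4\}$, and $A'\to I$ in $W^{1,\infty}$ as $h\to0$. We fix $h$ so small that all the above holds, $\|A'-I\|_{L^\infty}\leq\varepsilon$, and, by Proposition~\ref{lower},
\begin{equation}\label{lowA}
\liminf_{\tau\to\infty}\tau^{1-N}\mathcal N_{A'}(\tau)\geq(1-\varepsilon)\frac{c_N}T\int_{W_T}r^{-N}dx.
\end{equation}

\medskip\noindent\emph{Step 4: transfer of solutions.}
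We claim that, for some $K'$ independent of $\tau$ and all large $\tau$,
\begin{equation}\label{claim}
\mathcal N_{B'}(\tau+K')\geq\mathcal N_{A'}(\tau)-Kn_L\tau^{N-1}.
\end{equation}
Let $\mathcal U\subset\mathcal S(A')$ have dimension $\mathcal N_{A'}(\tau)$ and satisfy \eqref{trans}. Set $p=(T+1)\tau$ and $\|u\|=E_0(u)^{1/2}$. We call a quantity \emph{negligible} if it is bounded by $K'e^{-p}\|u\|$, where $K'$ may depend on $L,\varepsilon,h$ but not on $\tau$ or $u$.

The double cubes of Step 2 avoid both ends of $W$. In each of them we may apply Lemma~\ref{small} to the zero extensions of the functions of $\mathcal U$, with $A'$ extended by $I$. After passing to a subspace of codimension at most $Kn_Lp^{N-1}$, the $H^1$ norm of $u$ on $W\cap\{\lambda\leq5\}$ is negligible. Hence, with $f=\chi_1u$, the difference $f-u$ is negligible in $H^1(W)$.

For $\psi\in H^1_0(\Omega_h)$, extended by zero, we have $\chi_1\psi\in H^1_0(W)$. The equation for $u$ then gives
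\[
\int_{\Omega_h}A_h\nabla f\cdot\nabla\psi=\int_D\big(uA'\nabla\chi_1\cdot\nabla\psi-\psi A'\nabla u\cdot\nabla\chi_1\big).
\]
It follows that $f-f_A$ is negligible in $H^1(\Omega_h)$.

The function $f_B$ depends linearly on $u$, and $\|f_B\|_{H^1(\tilde\Omega)}\leq K'\|u\|$. If a cube $Q$ meets $\{\lambda\leq2\}$, then $f=0$ on $2Q$, so $f_B$ has zero trace on $\partial\tilde\Omega\cap2Q$. We apply Lemma~\ref{small} in these cubes to the zero extensions of the functions $f_B$, with $B$ extended by $I$. After a further loss of at most $Kn_Lp^{N-1}$ dimensions, $f_B$ is negligible in $H^1(\tilde\Omega\cap\{\lambda\leq2\})$.

Extend $f_B-f\in H^1_0(\tilde\Omega)$ by zero and put
\[
v=f+\chi_2(f_B-f)\in V.
\]
In $W\setminus D$ we have $v=f$. In $D$ we have $v=\chi_2f_B$, so $v-f_B$ is negligible in $H^1(D)$. Let $\psi\in V_0$ have norm one, and let $\approx$ denote equality up to negligible terms. By \eqref{data},
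\[
\int_DB\nabla v\cdot\nabla\psi\approx\int_DB\nabla f_B\cdot\nabla\psi=\int_DA_h\nabla f_A\cdot\nabla\psi\approx\int_DA'\nabla f\cdot\nabla\psi.
\]
Adding the integral over $W\setminus D$,
\[
\int_WB'\nabla v\cdot\nabla\psi\approx\int_WA'\nabla f\cdot\nabla\psi\approx\int_WA'\nabla u\cdot\nabla\psi=0.
\]

Let $\tilde u$ be the element of $\mathcal S(B')$ with $\tilde u-v\in V_0$. We have just shown that $\tilde u-v$ is negligible in $H^1(W)$. For $t>T$ we have $v=u$ and $B'=A'$. Since $e^{-p}=e^{-\tau}e^{-T\tau}$, for large $\tau$ the $B'$-energies of $\tilde u$ satisfy
\[
E_T(\tilde u)^{1/2}\geq\tfrac12e^{-T\tau}\|u\|,\qquad E_0(\tilde u)^{1/2}\leq K'\|u\|.
\]
In particular the linear map $u\mapsto\tilde u$ is injective, and \eqref{claim} follows.

\medskip\noindent\emph{Step 5: conclusion.}
By \eqref{lowA}, \eqref{claim} and Proposition~\ref{upper},
\[
(1-\varepsilon)\int_{W_T}r^{-N}dx\leq\int_{W_T}\rho_{B'}\,dx+Kn_L,
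\]
where $\rho_{B'}$ is computed in the variables $x$. We have $\rho_{B'}\leq(1+K\varepsilon)r^{-N}$ for $y_2<2-\varepsilon$, and $\rho_{B'}\leq Kr^{-N}$ for $|y_2-2|\leq\varepsilon$. For $y_2>2+\varepsilon$, the tensor $B'$ is a scalar function times the matrix \eqref{SMS}, so $\rho_{B'}=\vartheta r^{-N}$. Letting $\varepsilon\to0$ and using \eqref{nL}, we obtain
\[
(1-\vartheta)\int_{W\cap\{y_2>2\}}r^{-N}dx\leq KL^{N-3}\log L.
\]
The integral is at least $L^{N-2}/K$. For large $L$ this is a contradiction.
\end{proof}

\appendix
\section{Appendix}

We prove the lemma used in Step 4. For interior solutions, an estimate with the same exponent is due to Hauck, Ma and Peterseim, see the account in \cite[Section~3.1]{SJ}. The form below also covers solutions extended by zero across a boundary.

\begin{lem}\label{small}
Let $Q$ be a cube of side $\ell$ and let $C\in\M_{sym}(\alpha,\beta)$ in $2Q$. Let $\mathcal U\subset H^1(2Q)$ be a finite dimensional space such that
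\[
\int_{2Q}C\nabla u\cdot\nabla(\eta^2u)=0
\]
for any $u\in\mathcal U$ and any Lipschitz $\eta$ vanishing outside $2Q$. Then for any $p\geq1$ there is a subspace of codimension at most $Kp^{N-1}$ on which
\[
\ell^{-1}\|u\|_{L^2(Q)}+\|\nabla u\|_{L^2(Q)}\leq Ke^{-p}\|\nabla u\|_{L^2(2Q)}.
\]
Here $K$ depends on $N$ and $\beta/\alpha$ only.
\end{lem}

\begin{proof}
We may take $\ell=1$. Let $k=\lceil2p\rceil$. For $0\leq i\leq k$ let $Q_i$ be the concentric cube of side $2-i/k$, and let $F_i(u)=\int_{Q_i}|\nabla u|^2$. Given an integer $R$, divide $Q_{i-1}\setminus Q_i$ into at most $KR^Nk^{N-1}$ cubes of side $1/(2kR)$. If $u$ has zero mean on each of them, the inequalities of Caccioppoli and Poincar\'e give
\[
F_i(u)\leq Kk^2\int_{Q_{i-1}\setminus Q_i}u^2\leq KR^{-2}F_{i-1}(u).
\]
Fix $R$ with $KR^{-2}\leq e^{-2}$. Then $F_i\leq F_{i-1}$ on $\mathcal U$, and $F_i\leq e^{-2}F_{i-1}$ on a subspace of codimension at most $m$, where $m\leq Kk^{N-1}$ is a positive integer independent of $i$.

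Suppose that $F_k-e^{-k}F_0$ is positive definite on a subspace of dimension $2m$. On that subspace all the $F_i$ are positive definite, and $\det F_k>e^{-2mk}\det F_0$. On the other hand, the eigenvalues of $F_i$ relative to $F_{i-1}$ are at most $1$, and at least $m$ of them are at most $e^{-2}$. So $\det F_k\leq e^{-2mk}\det F_0$, a contradiction.

Hence $F_k\leq e^{-k}F_0$ on a subspace of codimension less than $2m$. Requiring also zero mean on $Q$, we conclude by Poincar\'e's inequality.
\end{proof}

\end{document}
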